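# DENSITY OF HEDGEHOGS AFTER THE BEST QUENCH

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the least density of vortices and monopoles that a spatially uniform quench of duration $\tau$ can leave in $D$ dimensions. In the Gaussian theory it scales like $\tau^{-D}$, the causal limit, at any fixed damping, and we obtain the exact prefactor. Monotone quenches cannot go below order $\tau^{-D/2}$. An explicit three-valued quench approaches the causal limit in the full nonlinear model with weak noise.

## I. Introduction.

A system driven through a symmetry breaking transition in a finite time $\tau$ is left with topological defects. Kibble [1] estimated their number from causality, which for point defects suggests a density of at least about $\tau^{-D}$. Zurek [2] showed that the slow relaxation of the order parameter normally leaves many more.

Dziarmaga [3] considered hedgehogs in the damped $O(D)$ model after a linear ramp. He found $n\sim\tau^{-\sigma}$, with $\sigma=D/4$ for strong damping and $\sigma=D/2$ for weak damping. Other treatments give $1/3$ per dimension at weak damping [4–6], and Moro and Lythe [5] worked out the prefactors and logarithmic corrections for kinks. At fixed damping a long ramp is always overdamped.

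Other shapes of the quench have been tried. According to scaling arguments, optimized power law ramps bring the domain size close to $\tau^{1/z}$, where $z$ is the dynamical exponent [7,8]. With damping, $z=2$ in mean field theory, so $\sigma$ approaches $D/2$. Numerical optimal control of a $\phi^4$ chain has reduced the number of kinks by more than 40% [9]. We know of no uniform quench of a damped system that has been shown to exceed $\sigma=D/2$.

Here we solve the optimization problem for the model of [3]. The best exponent is $\sigma=D$, however strong the damping. The first part of the paper gives lower bounds on the density. The second part constructs a quench that approaches the causal bound and follows it through nonlinear saturation. The results are then applied to vortices and monopoles.

Two ideas are borrowed. One is Chebyshev acceleration of iterative methods [10], with the stable ordering of Lebedev and Finogenov [11,12]. The other is the link between compactly supported covariances and the Dirichlet eigenvalue of a ball [13].

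## II. Model.

For $D=2,3$ and a real $D$-component field $\phi$ we take

$$\ddot\phi+\gamma\dot\phi-\Delta\phi=-2a(t)\phi-2|\phi|^2\phi+h*\eta ,\qquad \gamma>0. \tag{1}$$

The components of $\eta$ are independent white noises of strength $2\gamma T$. The function $h$ is smooth, radial and supported in the unit ball, with $\int h=1$. This microscopic smoothing makes the zeros of $\phi$ well defined, and it replaces the soliton transform of [3].

At $t=0$ the system is in the equilibrium of the linearized equation with $a=A>0$. Thus $\phi$ and $\dot\phi$ are independent Gaussian fields with spectral densities $T\hat h^2/(2A+p^2)$ and $T\hat h^2$. A *quench* is any piecewise continuous function $a(t)$ on $[0,\tau]$.

The *Gaussian theory* is Eq. (1) without the cubic term. From now on $z=p^2$. Without noise, a Fourier mode $\phi=e^{-\gamma t/2}\psi$ obeys

$$\ddot\psi=(V-z)\psi,\qquad V=\gamma^2/4-2a. \tag{2}$$

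The state $(\phi,\dot\phi+\gamma\phi/2)$ therefore evolves by the transfer matrix of (2) times the damping factor. Below, $c$ and $C$ are positive constants independent of $\tau$.

## III. Counting Hedgehogs.

Let $G(p)$ be the spectral density of one component of $\phi(\tau)$ in the Gaussian theory. The Kac–Rice formula [14,15] gives the density of zeros,

$$n=C_D\left(\frac{\langle p^2\rangle}{D}\right)^{D/2},\qquad \langle p^2\rangle=\frac{\int p^2G\,d^Dp}{\int G\,d^Dp},\qquad C_2=\frac1{2\pi},\quad C_3=\frac1{\pi^2}. \tag{3}$$

Let $j_1<j_2<\dots$ be the positive zeros of $J_\nu$, where $\nu=D/2-1$, and put $j=j_1$. The lowest Dirichlet eigenvalue of a ball of radius $R$ is $j^2/R^2$.

**Theorem 1.** *In the Gaussian theory:*

*(a) Every quench has $\langle p^2\rangle\ge j^2/(\tau+r_0)^2$, where $r_0=1+\pi/(2\sqrt{2A})$.*

*(b) Every nonincreasing quench with $a\le A$ and $\tau\ge1$ has $\langle p^2\rangle\ge c/\tau$, with $c$ independent of the quench. If $\ddot\phi$ is dropped from (1), this holds for every quench.*

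### A. Causal bound.

Signals travel with unit speed. So $G$ is a positive superposition of terms $|\hat f|^2$, from the initial velocity and the noise, and of one term $|\hat f|^2/(2A+p^2)$, from the initial field. Each $f$ is smooth and supported in the ball $B$ of radius $\tau+1$. It is enough to bound each term. For the first kind we use the Dirichlet eigenvalue of $B$.

For the last term put $k_0=j/(\tau+r_0)$. Let $\vartheta$ rise linearly from $0$ to $\pi/2$ across the shell of width $r_0-1$ around $B$, so that $|\nabla\vartheta|^2=2A$ there. For any $u$,

$$|\nabla u|^2=|\nabla(u\cos\vartheta)|^2+|\nabla(u\sin\vartheta)|^2-|\nabla\vartheta|^2u^2 .$$

Applying the Dirichlet bound to $u\cos\vartheta$ gives $\int(|\nabla u|^2+2Au^2)\ge(2A+k_0^2)\int_Bu^2$.

Take $u=(2A-\Delta)^{-1}f$. The left side is then $\int fu$, and the Schwarz inequality gives $\int f^2\ge(2A+k_0^2)\int fu$. In Fourier space this reads $\int(p^2-k_0^2)|\hat f|^2/(2A+p^2)\ge0$, which proves (a).

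### B. Diffusive bound.

It is enough to show that $c\le G(p)/G(0)\le C$ for $p^2\le c_0/\tau$, with some fixed $c_0$. The outer half of this range then carries a fixed fraction of the weight of the inner half, so $\langle p^2\rangle\ge c/\tau$. For the first order equation the claim is immediate, since the propagator from time $s$ is $e^{-z(\tau-s)/\gamma}$ times a factor independent of $z$.

With inertia, let $t_0$ be the first time at which $a\le\min(A,\gamma^2/16)$, or $\tau$ if there is none. Take $z\le\gamma^2/16$, small enough that $\hat h\ge1/2$.

The covariance matrix of a mode at $t_0$ lies between $cT$ and $CT$. For the upper bound let $E$ be the mean of $\dot\phi^2+(2a+z)\phi^2+\epsilon\phi\dot\phi$, with $\epsilon$ small. Since $a$ does not increase, $\dot E\le-cE+CT$. The lower bound comes from the noise in the last unit of time, or from the initial state if $t_0<1$.

After $t_0$ we have $V-z\ge w^2$, with $w=\gamma/4$. Let $f_1(t,s)$ and $f_2(t,s)$ solve (2) with data $(1,0)$ and $(0,1)$ at a time $s\ge t_0$. They and their $t$-derivatives are nonnegative. The Riccati equation for $f_1-wf_2$ shows that its logarithmic derivative stays at least $-w$, so $f_1\ge wf_2$.

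If $f$ is either solution, then $f(\tau)\ge f_1(\tau,u)f(u)\ge wf_2(\tau,u)f(u)$ for $s\le u\le\tau$. Hence

$$0\le-\partial_zf(\tau)=\int_s^\tau f_2(\tau,u)f(u)\,du\le\frac{\tau}{w}f(\tau).$$

Up to bounded factors, $G$ is a superposition of such $f(\tau)^2$ with positive weights independent of $z$. This proves (b). The order $1/\tau$ is attained by a jump to a constant $a<0$.

## IV. A Ballistic Quench.

Fix the final depth $b>0$ of the quench; in [3], $b=1$. Put

$$M=\sqrt{2b+\gamma^2/4},\qquad \beta=\frac{\gamma}{2M}<1,\qquad\lambda=1-\beta .$$

**Theorem 2.** *For every $\varepsilon>0$ there are $K_0$ and $\kappa^2\le j^2+\varepsilon$ with the following property. Fix $K\ge K_0$ and $\Lambda>0$, and let $T=\tau^{-K}$. For all large $\tau$ there are a length $L\in[(\lambda-\varepsilon)\tau,\tau]$ and a quench with values in $\{-b,\ \gamma^2/8,\ b+\gamma^2/4\}$, ending at $a=-b$, such that as $\tau\to\infty$:*

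*(i) In the Gaussian theory, $L^2\langle p^2\rangle\to\kappa^2$.*

*(ii) For the nonlinear equation (1), $\phi(\tau,L\xi)$ converges in law to $\Psi(\Lambda g(\xi))$, in $C^1$ on every ball.*

*Here $g$ is a stationary isotropic Gaussian field with independent components of unit variance and second spectral moment $\kappa^2$. The map $\Psi(u)=u\,\Phi(|u|^2)$ is smooth, $\Phi>0$, and $|\Psi(u)|\to\sqrt b$ as $|u|\to\infty$.*

The quench consists of many short rounds. Each round multiplies the modes by a cosine of $p$ minus an adjustable constant. Identical rounds would only smooth the field diffusively. When the zeros of these factors are placed at Chebyshev nodes, their product is $\cos Lp$, as if a wave had travelled freely over the distance $L$.

We measure time and length in units of $1/M$. The three values of $a$ then give $V=1,0,-1$, and the damping factor is $e^{-\beta t}$. The constants are chosen in the order $\varepsilon$, $(\delta,N)$, $K_1$, $K_0$.

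### A. Target spectrum.

Put $c_l=(l-\frac12)\pi$. Then $c_l<j_l<c_{l+1}$ for $\nu=0$ and $\nu=\frac12$ [16]. For an integer $N$ and $\delta$ a negative power of two, define

$$Y(k)=Y_N(k)\,\frac{\cos\delta k}{\prod_{l=1}^{8}(1-\delta^2k^2/c_l^2)},\qquad Y_N(k)=\cos k\;\frac{\prod_{l=2}^N(1-k^2/j_l^2)}{\prod_{l=1}^N(1-k^2/c_l^2)} . \tag{4}$$

**Lemma 1.** *As $N\to\infty$ and then $\delta\to0$, the ratio $\kappa^2=\int k^2Y^2d^Dk\big/\int Y^2d^Dk$ tends to $j^2$.*

*Proof.* Locally uniformly,

$$Y_N\to Y_\infty=\prod_{l\ge2}(1-k^2/j_l^2)\;\propto\; \frac{k^{-\nu}J_\nu(k)}{j^2-k^2}.$$

This is the Fourier transform of the Dirichlet ground state of the unit ball, so its ratio is exactly $j^2$. By interlacing,

$$\prod_{l=1}^N\frac{1-k^2/j_l^2}{1-k^2/c_l^2}=w_0+\sum_{l=1}^N\frac{w_l}{1-k^2/c_l^2},\qquad w_l>0,\quad\sum_{l=0}^N w_l=1 .$$

Also $|\cos k/(1-k^2/c_l^2)|\le2+2|k|$. Hence $Y_N$ is bounded uniformly in $N$. The second factor of $Y$ is bounded, decays like $(\delta k)^{-16}$, and tends to $1$ as $\delta\to0$. Both limits follow by dominated convergence. ∎

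We fix $\delta$ small and $N$ large, so that $\kappa^2\le j^2+\varepsilon$.

### B. Order of the zeros.

Following [11,12], define lists of angles in $(0,\pi)$. The list $W_1(\alpha)$ has the single entry $\alpha$. The list $W_{2m}(\alpha)$ is $W_m(\alpha/2)$ followed by $W_m(\pi-\alpha/2)$. Induction gives

$$\prod_{\alpha'\in W_m(\alpha)}(2\cos\theta-2\cos\alpha')=2\cos m\theta-2\cos\alpha . \tag{5}$$

In particular, the entries of $W_m(\pi/2)$ are $c_l/m$ for $1\le l\le m$.

Let $m$ be a large power of two. Our list $\alpha_1,\alpha_2,\dots$ is $W_m(\pi/2)$ followed by $W_{\delta m}(\pi/2)$, with the following changes.

- In the first part, delete $c_1/m$ and replace $c_l/m$ by $j_l/m$ for $2\le l\le N$.
- In the second part, delete the eight smallest angles.

Write $P_I(\theta)=\prod_{i\in I}(2\cos\theta-2\cos\alpha_i)$, and let $P$ be the full product.

**Lemma 2.** *For every string $I$ of consecutive indices and every real $\theta$, $|P_I(\theta)|\le m^{C}$, where $C$ depends only on $N$. Moreover $P(0)\ge1$. As $m\to\infty$, $P(k/m)/P(0)\to Y(k)$ locally uniformly, and this ratio is $O((1+k)^{-16})$ for $0\le k\le\pi m$.*

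*Proof.* An aligned dyadic segment of an unchanged list is itself a list $W$. By (5), its product is at most $4$ in modulus. Any $I$ splits into $O(N\log m)$ such segments and at most $N$ replaced entries, which gives the first bound.

The two unchanged lists give $4\cos m\theta\cos\delta m\theta$. At $\theta=0$ each change increases the product. Relative to $\theta=0$, each inserted or deleted factor is $1-\sin^2(\theta/2)/\sin^2(\alpha/2)$. For $\theta=k/m$ it tends to the corresponding factor in (4), and for large $k\le\pi m$ it is of exact order $k^2$. The remaining claims follow. ∎

### C. The protocol.

There are three kinds of stages, with the following transfer matrices of (2):

- an *amplifier* $\mathsf E(s)$, with $V=1$ for a time $s$;
- a *flight* $\mathsf F(s)$, with $V=0$;
- a *turn* $\mathsf C(s)$, with $V=-1$.

For $z\le1/2$ put $\mu=\sqrt{1-z}$. Then

$$\mathsf F(s)=\begin{pmatrix}\cos ps&p^{-1}\sin ps\\-p\sin ps&\cos ps\end{pmatrix},\qquad \mathsf E(s)=\mathsf S\begin{pmatrix}e^{\mu s}&0\\0&e^{-\mu s}\end{pmatrix}\mathsf S^{-1},\qquad \mathsf S=\frac1{\sqrt{2\mu}}\begin{pmatrix}1&-1\\\mu&\mu\end{pmatrix}.$$

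At $z=0$, $\mathsf C(s)$ is the clockwise rotation by $s$, and $\mathsf S=\mathsf C(-\pi/4)$.

A *gate* $\mathsf G(y)$ is $\mathsf C(\frac\pi4)\mathsf E(y)\mathsf C(\frac{3\pi}4)$ for $y\ge0$, and $\mathsf C(\frac{3\pi}4)\mathsf E(|y|)\mathsf C(\frac\pi4)$ for $y<0$. Multiplying the rotations gives, in both cases,

$$\mathsf G(y)=-\mathsf U\,\mathrm{diag}(e^{\mu y},e^{-\mu y})\,\mathsf U',\qquad \mathsf U,\mathsf U'=1+O(z), \tag{6}$$

where $\mathsf U$ and $\mathsf U'$ depend on $y$ only through its sign.

Put $y_i=\ln\tan(\alpha_i/2)$, so that $\cos\alpha_i=-\tanh y_i$. With time running from right to left, round $i$ is

$$\mathsf R_i=e^{-\beta d_i}\;\mathsf E(s_i)\,\mathsf F(\delta\ell)\,\mathsf E(s_i)\,\Big[\mathsf C(\tfrac{3\pi}4)\mathsf F(\ell)\mathsf G(y_i)\mathsf F(\ell)\mathsf C(\tfrac\pi4)\Big]\,\mathsf E(s_i). \tag{7}$$

Its duration is $d_i=3s_i+(2+\delta)\ell+|y_i|+2\pi$. We fix $s_i$ by

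$$e^{3s_i-\beta d_i}\,(1+\delta\ell/2)\cosh y_i=2 . \tag{8}$$

The whole quench is an amplifier of length $s_0$, then all the rounds, then an amplifier of length $s_f$. The lengths $s_0$ and $s_f$ are $O(\ln\tau)$ and are specified in subsection E.

We take $\ell\in[K_1\ln\tau,\,3K_1\ln\tau]$ with $K_1$ large. Since $|y_i|\le\ln\tau$, Eq. (8) gives

$$d_i=(2+\delta)\ell/\lambda+O(\ln\tau),\qquad \beta\ell/2\le s_i\le C\ell,$$

where the error term does not depend on $K_1$. The total duration is continuous in $\ell$, so we can choose the power of two $m$ and then $\ell$ to make it exactly $\tau$. For small $\delta$ and large $K_1$,

$$L:=2m\ell\ge(\lambda-\varepsilon)\tau .$$

### D. Gain of the rounds.

Let $z\le1/2$ and $\theta=2p\ell$, so that $m\theta=Lp$. We work in the basis formed by the columns of $\mathsf S$. Let $H_y$ be the $(1,1)$ entry of the bracket in (7). The $(1,1)$ entry of $\mathsf F(\delta\ell)$ is $(1+\delta\ell/2)\rho$, where

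$$\rho=\frac{1}{1+\delta\ell/2}\left[\cos u+\frac{\delta\ell}2\,\frac{1-2z}{\mu}\,\frac{\sin u}{u}\right],\qquad u=\frac{\delta\theta}2 . \tag{9}$$

Keeping only the growing part of the three amplifiers $\mathsf E(s_i)$ and using (8), we get

$$\mathsf R_i=\Gamma_i\,\mathrm{diag}(1,0)+O(\ell^2e^{-s_i}),\qquad \Gamma_i=e^{-3(1-\mu)s_i}\,\rho\,\frac{2H_{y_i}}{\cosh y_i}. \tag{10}$$

Let $\Pi(z)=\prod_i\Gamma_i(z)$.

**Lemma 3.** *For every string $I$ and $z\le1/2$, $|\prod_I\Gamma_i|\le\tau^{C_*}$, where $C_*$ depends only on $N$. Moreover $\Pi(0)\ge1$. The ratio $\Pi(k^2/L^2)/\Pi(0)$ tends to $Y(k)$ locally uniformly, and it is $O((1+k)^{-16})$ for $k^2/L^2\le1/2$.*

*Proof.* Both $\mathsf C(\frac\pi4)\mathsf S$ and $-\mathsf S^{-1}\mathsf C(\frac{3\pi}4)$ equal $1+O(z)$. By (6),

$$H_y=e^{\mu y}\mathsf a_{11}\mathsf b_{11}+e^{-\mu y}\mathsf a_{12}\mathsf b_{21},$$

where $\mathsf a$ and $\mathsf b$ have the form $(1+O(z))\mathsf F(\ell)(1+O(z))$. Write $\mathsf c=\cos\frac\theta2$ and $\mathsf s=\sin\frac\theta2$. Then

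$$\mathsf a_{11},\mathsf b_{11}=\mathsf c+O(z+p|\mathsf s|),\qquad \mathsf a_{12}=\mathsf s/p+O(z+p|\mathsf s|),\qquad \mathsf b_{21}=-p\,\mathsf s+O(z).$$

Therefore

$$H_y=e^{\mu y}Q_1-e^{-\mu y}Q_2,\qquad Q_1=\mathsf c^2+O(z+p|\mathsf s|),\qquad Q_2=\mathsf s^2+O(z^2+p|\mathsf s|), \tag{11}$$

and $Q_1,Q_2$ depend on $y$ only through its sign. We compare $H_y$ with

$$H^0_y(\theta)=e^y\mathsf c^2-e^{-y}\mathsf s^2=\cosh y\,(\cos\theta+\tanh y).$$

At $z=0$ they agree, so $\Pi(0)=P(0)\ge1$. There are three further ranges of $\theta$.

*Small $\theta$.* For $0<\theta\le1$ we have $Q_1=\mathsf c^2(1+O(\theta^2/\ell))$ and $Q_2=\mathsf s^2(1+O(1/\ell))$. Using the functions that belong to $y<0$, define $v$ and $\theta'$ by

$$e^{2\mu v}=Q_2/Q_1,\qquad \tan(\theta'/2)=e^v .$$

Then $\theta'=\theta(1+O(1/\ell))$, and $\theta'$ is the same for all rounds. For $y<0$ there is an exact identity,

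$$H_y=\frac{Q_1}{\cos^2(\theta'/2)}\;e^{(\mu-1)v}\;\frac{\sinh\mu(y-v)}{\sinh(y-v)}\;H^0_y(\theta').$$

The logarithm of the prefactor is $O(\theta^2/\ell+z|y|+z|v|)$. Here $z|y|=O(\theta^2/\ell)$. The term $z|v|$ is $O(\theta^2/\ell)$ if $\theta\ge m^{-2}$, and $O(m^{-3})$ otherwise.

For $y\ge0$ we have $H^0_y(\theta')\ge ce^y$, and (11) gives $H_y=(1+O(\theta^2/\ell))H_y^0(\theta')$ directly. Since also $zs_i=O(\theta^2/\ell)$, in both cases

$$\Gamma_i=(2\cos\theta'-2\cos\alpha_i)\,\rho\,e^{O(\theta^2/\ell+m^{-3})}.$$

By (9), $1-C\theta^2\le\rho\le1-c\theta^2$. So for large $\tau$ the factor $\rho$ absorbs the error $\theta^2/\ell$, and $|\prod_I\Gamma_i|\le2|P_I(\theta')|$. For $\theta=k/m$ with $k$ bounded, $\Pi=(1+O(1/m))P(\theta')$. Lemma 2 now gives all the claims in this range.

*Large $\theta$.* By (11), $H_y/\cosh y$ is bounded. By (9), $|\rho|\le2/(\delta\ell)+2/(\delta\theta)$. So there is a constant $\Theta$ such that $|\Gamma_i|\le1/2$ for $\theta\ge\Theta$.

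*Intermediate $\theta$.* For $1\le\theta\le\Theta$, Eq. (11) gives

$$2H_{y_i}/\cosh y_i=2\cos\theta-2\cos\alpha_i+O(1/\ell),$$

and $|\rho|\le1-c$. Fix $J$ with $5(1-c)^{2^J}\le1/2$. By (5), an unchanged aligned segment of $2^J$ rounds has gain at most $1/2$ in modulus when $\tau$ is large. Any string consists of such segments and a bounded number of other rounds.

Thus for all $\theta\ge1$ we have $|\prod_I\Gamma_i|\le Ce^{-c|I|}$. Since $m\ge c\tau/\ln\tau$ and $k\le\tau$, this completes the proof. ∎

We now restore the terms dropped in (10). They are at most $\tau^{-K_2}$, where $K_2\to\infty$ as $K_1\to\infty$. Expand a product of rounds in these terms, and use Lemma 3 on the strings between them. The total error is at most

$$\tau^{C_*}\big[(1+\tau^{C_*-K_2})^{2m}-1\big].$$

For $z>1/2$ we use the energy norm $((1+z)\psi^2+\dot\psi^2)^{1/2}$. A stage of length $s$ has norm at most $C(1+s)$, multiplied by $e^{s/\sqrt2}$ if it is an amplifier. A round has eleven stages, so (8) gives

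$$\|\mathsf R_i\|\le C\ell^{11}e^{-3(1-1/\sqrt2)s_i}.$$

Taking $K_1$ large, we conclude that for every nonempty string

$$\prod_I\mathsf R_i=\begin{cases}\big(\prod_I\Gamma_i\big)\,\mathrm{diag}(1,0)+O(\tau^{-20}),&z\le1/2,\\ O(\tau^{-20}),&z>1/2.\end{cases} \tag{12}$$

A part of a round has norm at most $e^{C\ell}$. So between any two instants during the rounds, the propagator is bounded in the energy norm by $\tau^{C'}$, uniformly in $z$. The exponent $C'$ does not depend on $K$.

### E. Correlation function.

Choose $s_0$ by $e^{\lambda s_0}=\tau^{C'+20}$. In the energy norm, an amplifier of length $s$ including damping is at most $Ce^{\lambda s}$, uniformly in $z$.

For $z\le1/2$, let $X(p)$ be the coefficient of $(1,\mu)$ in the Gaussian state at time $s_0$. It grows at the rate $\mu-\beta$. Its spectral density is therefore $Te^{2\lambda s_0}S(p)$, where $S$ is bounded and $S(k/L)$ tends to a positive constant, locally uniformly in $k$.

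Define the field $Z$ by $\hat Z=\Pi X$ for $z\le1/2$ and $\hat Z=0$ otherwise. Let $\mathcal A^2$ be the variance of one of its components. Lemma 3 gives

$$c\,\tau^{-3}\le\frac{\mathcal A^2}{Te^{2\lambda s_0}}\le C\tau^{2C_*}. \tag{13}$$

We take $K_0$ so large that $\mathcal A\le\tau^{-2}$.

Let $t_1$ be the end of the last round. By (12), the Gaussian state at $t_1$ is

$$(\phi,\dot\phi+\beta\phi)=(Z,\mu Z)+\text{remainder}, \tag{14}$$

where $\mu$ acts as a Fourier multiplier. The remainder contains the error in (12) and all the noise injected during the rounds. In the energy norm its spectral density is at most $CTe^{2\lambda s_0}\tau^{-39}\hat h^2$. By (13), the remainder and each of its derivatives have root mean square $O(\mathcal A\tau^{-18})$.

Put $g_\tau(\xi)=Z(L\xi)/\mathcal A$. By Lemma 3, its spectral density converges to a multiple of $Y^2$ and is dominated by $C(1+k)^{-32}$. Hence $g_\tau$ is bounded in probability in $H^{14}$ on every ball. It converges in law, in $C^8$ on every ball, to the field $g$ with spectrum proportional to $Y^2$.

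Finally, fix $s_f$ by $\mathcal Ae^{\lambda s_f}=\Lambda$. Apart from the common factor $e^{\lambda s_f}$, the last amplifier multiplies $\hat Z$ by $e^{-(1-\mu)s_f}$. This factor is at most $1$ and tends to $1$ for bounded $Lp$. The remainder and the new noise stay of relative size $O(\tau^{-18})$. So $L^2\langle p^2\rangle\to\kappa^2$, which proves Theorem 2(i).

## V. Nonlinear Saturation.

We now prove Theorem 2(ii) on the ball $|\xi|\le R$. We measure states in $\mathcal H=H^3\times H^2$. For $D\le3$, $H^2$ is an algebra and $H^3\subset C^1$. The estimates below also show that the solution exists in the region used.

### A. Before the last amplifier.

Because signals have finite speed, we may cut off the initial data and the noise smoothly outside a ball of radius $(R+5)\tau$. Let $\mathcal W(t)$ be the time integral of the resulting noise. With probability tending to one, the $\mathcal H$ norm of the data and $\sup_{t\le\tau}\|\mathcal W\|_{H^3}$ are at most $\sqrt T\tau^3$. Subtracting $\mathcal W$ from the velocity turns the noise into an ordinary source of this size.

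On $[0,t_1]$ the linear propagator on $\mathcal H$ is bounded by a power of $\tau$. The linear solution is therefore at most $\sqrt T\tau^{C}$. By Duhamel's formula and a continuity argument, the nonlinear solution differs from it by at most $T^{3/2}\tau^{C''}$ when $K$ is large. Neither exponent depends on $K$.

For $K_0$ large this difference is below $\mathcal A\tau^{-10}$. So with probability tending to one, (14) holds for the nonlinear field on $|x|\le(R+1)\tau$, with a remainder $O(\mathcal A\tau^{-10})$ in $\mathcal H$.

### B. The last amplifier.

In our units the homogeneous equation is

$$\ddot q+2\beta\dot q=(1-\beta^2)\,q\,(1-q^2/b).$$

Its characteristic exponents at $q=0$ are $\lambda$ and $-1-\beta$. There is no resonance, so its unstable solution has the form $q=e^{\lambda t}\Phi(e^{2\lambda t})$, with $\Phi$ analytic and $\Phi(0)=1$. The energy of this solution starts from zero and strictly decreases. Hence $q$ never returns to $0$, and it tends to $\sqrt b$. This defines $\Psi(u)=u\,\Phi(|u|^2)$.

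Put

$$U(t,x)=\Psi\big(e^{\lambda(t-t_1)}Z(x)\big),\qquad \mathcal A(t)=\mathcal Ae^{\lambda(t-t_1)}\le\Lambda .$$

At each $x$, $U$ solves (1) without the Laplacian and the noise. Outside an event of arbitrarily small probability, the following bounds hold on $|x|\le(R+1)L$:

$$\|U\|_{C^3}\le C\mathcal A(t),\qquad\|\Delta U\|_{C^2}\le C\mathcal A(t)L^{-2},\qquad\|(1-\mu)Z\|_{C^2}\le C\mathcal AL^{-2}.$$

They follow from the $H^{14}$ bound on $g_\tau$ and from $0\le1-\mu\le z$. Also, at $t_1$ the state of $U$ is $(Z,Z)+O(\mathcal A^3)$, and the noise source is $O(\mathcal A\tau^{-10})$.

Fix $x_0$ with $|x_0|\le RL$. In the equation for $w=\phi-U$, cut off the data at $t_1$, the residual $\Delta U$ and the noise source outside distance $s_f+3=O(\ln\tau)$ from $x_0$. This does not change $w(\tau)$ near $x_0$.

The linear propagator over a time $s$ is at most $Ce^{\lambda s}$. The difference of the cubic terms has $H^2$ norm at most $C(\mathcal A(t)^2\|w\|_{\mathcal H}+\|w\|_{\mathcal H}^3)$. So $e(t)=\|w(t)\|_{\mathcal H}/\mathcal A(t)$ satisfies

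$$e(t)\le C\tau^{-2}\ln^3\tau+C\int_{t_1}^t\mathcal A(t')^2\,(e+e^3)\,dt' .$$

Since $\int\mathcal A(t')^2dt'\le\Lambda^2/2\lambda$, Gronwall's inequality gives $e\le C\tau^{-2}\ln^3\tau$, uniformly in $x_0$. A derivative in $\xi$ costs a factor $L\le\tau$. Therefore

$$\big\|\phi(\tau,L\,\cdot)-\Psi(\Lambda g_\tau)\big\|_{C^1(|\xi|\le R)}\le C\tau^{-1}\ln^3\tau .$$

Together with $g_\tau\to g$, this proves Theorem 2(ii). ∎

## VI. Density of Vortices and Monopoles.

The zeros of $\Psi(\Lambda g)$ are those of $g$, with the same charges. For large $\Lambda$, the field outside small neighbourhoods of these zeros is as close to the vacuum manifold as we wish.

Almost surely the zeros of $g$ are nondegenerate and avoid a given sphere [15]. Their number in a ball is therefore stable under $C^1$ convergence. So the number of hedgehogs of the nonlinear field in $|x|\le RL$ converges in law to the number of zeros of $g$ in $|\xi|\le R$.

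The field $g$ has a spectral density, so it is ergodic. Letting $R\to\infty$ after $\tau\to\infty$, the hedgehog density satisfies $nL^D\to C_D(\kappa^2/D)^{D/2}$.

### A. Vortices.

Let $n_{\min}(\tau)$ be the infimum of (3) over all quenches. Theorem 1(a) bounds it from below. Theorem 2(i), with $b$ large and $\varepsilon$ small, gives the matching upper bound. For $D=2$, $j=2.4048\ldots$, and for every $\gamma>0$

$$\lim_{\tau\to\infty}\tau^2n_{\min}=\frac{j^2}{4\pi}\approx0.460 .$$

At the depth $b=1$ used in [3], $\lambda=1-\gamma/\sqrt{8+\gamma^2}$. In the nonlinear model our quench leaves a vortex density at most $j^2/(4\pi\lambda^2\tau^2)$, up to a factor arbitrarily close to one.

### B. Monopoles.

For $D=3$, $j=\pi$, and for every $\gamma>0$

$$\lim_{\tau\to\infty}\tau^3n_{\min}=\frac{\pi}{3\sqrt3}\approx0.605 .$$

In the nonlinear model our quench leaves a monopole density at most $\pi/(3\sqrt3\,\lambda^3\tau^3)$, in the same sense.

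## VII. Conclusion.

The table compares the exponents in $n\sim\tau^{-\sigma}$. The last three columns are derived here and hold at every fixed $\gamma>0$.

| $D$ | Defect | Linear ramp, overdamped [3] | Linear ramp, underdamped [3] | Best monotone quench | Best quench | $\lim\tau^Dn_{\min}$ |
|---|---|---|---|---|---|---|
| 2 | vortex | $1/2$ | $1$ | $1$ | $2$ | $j^2/4\pi$ |
| 3 | monopole | $3/4$ | $3/2$ | $3/2$ | $3$ | $\pi/(3\sqrt3)$ |

The scaling of [4–6] would replace the underdamped entries by $2/3$ and $1$.

Damping does not prevent a quench from reaching Kibble's causal limit. Two things are needed to reach it, by Theorem 1(b). The quench must be nonmonotone, and the inertial term must be present, however small it is compared with the damping.

The lower bounds are proved in the Gaussian theory, which is the framework of [3,5]. The construction is proved for the nonlinear equation as well. We have not shown that a quench exploiting strongly nonlinear stages cannot lower the constant. Our result is asymptotic, and we have not optimized $K_0$ or the value of $\tau$ at which it sets in. It also remains open whether $\lambda$ is the best speed at a fixed depth $b$.
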